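# Note on Embedding Discrete Gauge Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which chiral fermion spectra in four dimensions can arise by Higgsing an anomaly free theory with a connected gauge group. The low energy group is any connected compact group times any finite group. The instanton constraints are necessary and sufficient, with three exceptions: for $E_6$, $E_7$ and $E_8$ the mixed constraint is stronger by a factor of 2, 6 and 30. We also show, for every compact gauge group, that the instanton constraints decide whether a finite extension removes all global anomalies. Some consistent discrete gauge theories therefore have no continuous embedding.

## 1. Introduction

Discrete symmetries are protected from gravitational effects when they are gauged [1]. The simplest way to gauge one is to leave it unbroken in a Higgs phase. Ibáñez and Ross (IR) [2] embedded $Z_N$ in $U(1)$ and obtained linear and nonlinear conditions on the charges of the light fermions. Preskill, Trivedi, Wilczek and Wise [3] obtained linear conditions from the 't Hooft vertex. Banks and Dine [4] identified the two sets of linear conditions, and observed that the nonlinear ones can be evaded by enlarging $Z_N$. They concluded that only the constraints from gauge instantons, and probably gravitational ones, are independent of the high energy theory.

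Discrete anomalies have since been defined intrinsically through the $\eta$ invariant [5]. For cyclic groups they have been computed and compared with the IR conditions [6,7]. For nonabelian finite groups the instanton conditions are known [8]. So are the conditions for embedding particular groups in $SU(3)$ or $SO(3)$ [9], and the effect of an extension in several examples [10]. Extensions remove all anomalies of group cohomology type [11], but not the anomaly on $K3\times S^1$ [12]. Small extensions of cyclic groups were found in [13]. The most general result is that of Debray, Ye and Yu [14]: the anomaly of a finite group is removed by a finite extension exactly when it lies in supercohomology.

That theorem concerns finite groups only, and it does not supply a high energy theory. Here we ask whether a spectrum which passes the instanton tests really can be embedded.

We work on spin manifolds, with left handed Weyl fermions in a representation $R$ of a compact Lie group $G$. Fermions can be given an invariant mass exactly when their representation is real. A *finite extension* is a surjection $G'\to G$ with finite kernel. For a simple factor $G_a$, the Dynkin index $\ell_a$ is normalized to count zero modes in a unit instanton.

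We call a representation $S$ of a connected group *anomaly free* if
$$
\mathrm{tr}_S X=\mathrm{tr}_S X^3=0\ \text{ for all generators }X,\qquad \ell_a(S)\ \text{ is even for all }a. \tag{1.1}
$$
The last requirement is Witten's condition for $SU(2)$ and $Sp(n)$, and is otherwise automatic. A *completion* of $(G,R)$ consists of a connected compact group $H$, an anomaly free representation $S$, and a closed subgroup $G'\subset H$ which is a finite extension of $G$, such that
$$
S|_{G'}=R\oplus(\text{a real representation}). \tag{1.2}
$$

**Theorem 1.** *Let $G=G_0\times\Gamma$, with $G_0$ connected (possibly trivial) and $\Gamma$ finite. Write $R=\bigoplus_U U\otimes M_U$, where $U$ runs over irreducible representations of $G_0$. A completion exists if and only if $R|_{G_0}$ is anomaly free and, for all $\gamma\in\Gamma$ and all simple factors $G_a$,*
$$
\big(\det R(\gamma)\big)^2=1, \tag{1.3}
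$$
$$
\prod_U\big(\det M_U(\gamma)\big)^{\ell_a(U)/\kappa_a}=1. \tag{1.4}
$$
*Here $\kappa_a=2,6,30$ for $E_6,E_7,E_8$, and $\kappa_a=1$ otherwise. The completion is realized by a renormalizable Lagrangian. The extension $G'$ can be chosen to have abelian kernel and to be independent of $R$.*

The exponents in (1.4) are integers. For $\Gamma=Z_N$ the condition reads $\sum_i q_i\,\ell_a(U_i)=0$ mod $\kappa_aN$, whereas instantons require this only mod $N$.

The extra factor is not an anomaly. When the triangle anomalies vanish, the exponentiated $\eta$ invariant is a homomorphism $\alpha_R:\Omega_5^{\rm Spin}(BG)\to U(1)$, and the theory is free of global anomalies when $\alpha_R=1$ [5].

**Theorem 2.** *Let $G$ be any compact Lie group, and let $R$ have no gauge or mixed gravitational triangle anomalies. Then $\alpha_R$ becomes trivial on some finite extension if and only if it equals one on all $G$ bundles over $S^4\times S^1$ and all flat $G$ bundles over $K3\times S^1$. For $G=G_0\times\Gamma$ these are the conditions of Theorem 1 with every $\kappa_a$ replaced by one.*

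Sections 2 and 3 construct the completions. Section 4 proves Theorem 2, and Section 5 derives the exceptional constraints.

## 2. Fractional Charges for an Arbitrary Finite Group

For $Z_N$ the nonlinear constraints are evaded by taking a root of the basic character [4]. For a general group we will take roots of the entries of monomial matrices.

Let $\mathrm{Rep}(K)$ be the ring of virtual representations of a compact group $K$. Let $I(K)$ be the ideal of elements of dimension zero, and let $J(K)\subset I(K)$ consist of those with trivial determinant. Put $N=|\Gamma|$.

**Lemma.** *There is a finite extension $\Gamma'\to\Gamma$ with abelian kernel such that $J(\Gamma)$ pulls back into $I(\Gamma')^4$.*

To prove this, let $\mathcal N\subset U(n)$ be the group of monomial matrices, and put $I=I(\mathcal N)$. Raising all nonzero entries to an integer power $k$ is a homomorphism $\phi_k:\mathcal N\to\mathcal N$, and so defines a representation $V_k$. Let $\mathcal N_1$ be the subgroup preserving the first coordinate axis, and $z$ its character on that axis. Then $V_k=\mathrm{Ind}\,z^k$. The product $D$ of the nonzero entries is a character of $\mathcal N$. For an integer Laurent polynomial $f$, define
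$$
P(f)=\mathrm{Ind}\,f(z)-f(D)\in \mathrm{Rep}(\mathcal N). \tag{2.1}
$$

Put $r=4n$ and $w=z-1$. Put $w_i=z_i-1$, where the $z_i$ are the diagonal entries. The elementary symmetric polynomials in the $w_i$ define elements $\epsilon_1,\dots,\epsilon_n$ of $I(U(n))$, and hence of $I$.

The identity $\prod_i(w-w_i)=0$ holds in $\mathrm{Rep}(U(1)\times U(n-1))$, and so on $\mathcal N_1$. It shows that $w^n\in I\cdot\mathrm{Rep}(\mathcal N_1)$, an argument familiar from the work of Atiyah and Segal [15]. Induction is linear over $\mathrm{Rep}(\mathcal N)$, and $D-1\in I$. Therefore
$$
P(w^rf)\in I^4\qquad\text{for all }f. \tag{2.2}
$$

Next take the truncated logarithm $L(w)=r!\sum_{j=1}^{r-1}(-1)^{j-1}w^j/j$. On diagonal matrices,
$$
P(L)=\sum_iL(w_i)-L\Big(\prod_i(1+w_i)-1\Big).
$$
This is a symmetric integer polynomial with no terms of degree less than $4n$. It is therefore an integer polynomial $Q$ in the $\epsilon_j$, with at least four factors in every monomial. So $Q\in I^4$, and the character of $x=P(L)-Q$ vanishes on diagonal matrices.

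Let $b\in I$ be $n!$ minus the regular representation of the quotient $S_n$. Its character equals $n!$ on every nondiagonal matrix, so $(n!)^4x=b^4x\in I^4$. With $\Lambda=(n!)^4L$ we conclude that
$$
P(\Lambda)\in I^4. \tag{2.3}
$$

Now put $q=N\,r!$ and $m=q\,(n!)^4\,r!$. Modulo $w^r$ we have $z^m=\exp(q\Lambda)$, so
$$
z^{Nm}-1=Nq\Lambda\Big(1+\sum_{j=2}^{r-1}\frac{(Nq\Lambda)^{j-1}}{j!}\Big),\qquad
z^m-1-q\Lambda=Nq\Lambda\sum_{j=2}^{r-1}\frac{(q\Lambda)^{j-1}}{N\,j!}.
$$
Both sums have integer coefficients. The factor in parentheses is one plus a nilpotent element, and so is invertible. Hence there are integer polynomials $f_1,f_2$ with
$$
z^m-1=q\Lambda+(z^{Nm}-1)f_1+w^rf_2. \tag{2.4}
$$

Let $\rho:\Gamma\to\mathcal N$ be a monomial representation whose nonzero entries are $N$th roots of unity, and let $\rho_0$ be the underlying permutation representation. The group
$$
\Gamma_\rho=\{(\gamma,\nu)\in\Gamma\times\mathcal N:\ \rho(\gamma)=\phi_m(\nu)\}
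$$
is an extension of $\Gamma$ by $(Z_m)^n$. The nonzero entries of $\nu$ are $Nm$th roots of unity. Thus $V_{k+Nm}=V_k$ and $D^{Nm}=1$ on $\Gamma_\rho$, and $P((z^{Nm}-1)f_1)$ pulls back to zero. Applying $P$ to (2.4), and using (2.2) and (2.3), we find
$$
\rho-\rho_0-\big(\det(\rho-\rho_0)-1\big)\in I(\Gamma_\rho)^4. \tag{2.5}
$$

Brauer's theorem, in its dimension zero form [16], says that $I(\Gamma)$ is spanned over the integers by the elements $\mathrm{Ind}_K^\Gamma(\chi-1)$, with $\chi$ a one dimensional character of a subgroup $K$. Any $y\in J(\Gamma)$ is therefore $(\rho-\rho_0)-(\sigma-\sigma_0)$ for two monomial representations of the above kind. Since $\det y=1$, the determinant terms in (2.5) cancel between $\rho$ and $\sigma$. Take $\Gamma'$ to be the fiber product over $\Gamma$ of the groups $\Gamma_\rho$ and $\Gamma_\sigma$ needed for a finite basis of $J(\Gamma)$. Its kernel is a product of abelian groups, and the lemma follows.

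The lemma has a direct meaning in gauge theory. Every element of $I(\Gamma')^2$ has trivial determinant. It is therefore a difference $V-W$ of two homomorphisms into the same $SU(k)$: if necessary, add the inverse of the common determinant to both. So on $\Gamma'$, every $y\in J(\Gamma)$ is a sum of terms
$$
(V_1-W_1)\otimes(V_2-W_2). \tag{2.6}
$$
Up to massive pairs, (2.6) is the spectrum of a ring of four special unitary groups joined by bifundamentals, which is anomaly free.

The kernel cannot always be taken central. Consider a triplet of $PSL(2,7)$. This group is perfect with Schur multiplier $Z_2$, so an element of order seven lifts to one of order seven in every central extension. Its charges on the triplet are $1,2,4$. These violate the condition $(N^2+3N+2)\sum q_i^3=0$ mod $6N$ of [6] for $N=7$. Projective representations of $\Gamma$ are therefore not enough to describe the heavy states.

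## 3. Construction of the High Energy Theory

Assume the conditions of Theorem 1. The group $G_0$ is finitely covered by $T\times G_s$, with $T$ a torus and $G_s=\prod_aG_a$ simply connected. Take $G'=T\times G_s\times\Gamma'$, and precede the covering map by the $2N$th power map of $T$. Every character of $T$ occurring in $R$ is then a $2N$th power.

Write $x\equiv0$ if $x\in\mathrm{Rep}(G')$ is a virtual real representation plus the pullback of an anomaly free virtual representation along a homomorphism $G'\to H$. Here $H$ is required to be a torus times a simply connected group. Such elements form an additive group, since we may take products of the groups $H$. We first show that $R\equiv0$.

A virtual representation whose character is $O(X^4)$ near the identity satisfies (1.1). This applies to (2.6) tensored with anything, so
$$
u\otimes y\equiv0\qquad\text{for }u\in\mathrm{Rep}(T\times G_s),\quad y\in J(\Gamma). \tag{3.1}
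$$
Let $\chi_U=\det M_U$. Then $M_U-\dim M_U-(\chi_U-1)$ lies in $J(\Gamma)$. Since $R|_{G_0}$ is anomaly free,
$$
R\equiv\sum_UU\otimes(\chi_U-1). \tag{3.2}
$$

Every Dynkin index of $G_a$ is a multiple of the index $d_a$ of one basic representation $U_a$ [17]. The table lists these, together with $e_a=d_a/\kappa_a$.

| $G_a$ | $SU(n),\ Sp(n)$ | $Spin(n\ge7)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $U_a$ | defining | vector | **7** | **26** | **27** | **56** | **248** |
| $d_a$ | 1 | 2 | 2 | 6 | 6 | 12 | 60 |
| $e_a$ | 1 | 2 | 2 | 6 | 3 | 2 | 2 |

Put $\iota_a=\ell_a/d_a$ and $u_a=U_a-\dim U_a$. Define $u'$ by
$$
U=\dim U+(U|_T-\dim U)+\sum_a\iota_a(U)\,u_a+u'. \tag{3.3}
$$
The other terms on the right reproduce $\dim U$, $\mathrm{tr}_UX$ and $\mathrm{tr}_UX^2$, so the character of $u'$ is $O(X^3)$. If $z$ is the basic character of a new $U(1)$, then $u'\otimes(z-1)$ is $O(X^4)$. Setting $z=\chi_U$ gives $u'\otimes(\chi_U-1)\equiv0$.

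The second term in (3.3) is a sum of terms $\mu^{2N}-1$, with $\mu$ a character of $T$. Regard $\mu$ and $z$ as the basic characters of $U(1)^2$, and consider
$$
(\mu^{2N}-1)(z-1)-(z^N-1)(\mu-1)\big[2N(\mu-1)+z-1\big]. \tag{3.4}
$$
With $\mu=e^s$ and $z=e^t$ there is no linear term, and both products have cubic term $Nst(2Ns+t)$. So (3.4) is anomaly free. Since $\chi_U^N=1$, it pulls back to $(\mu^{2N}-1)(\chi_U-1)$. The abelian factors thus give no constraint.

Collecting the remaining terms with (3.1), we obtain
$$
R\equiv(\delta-1)+\sum_au_a\otimes(\theta_a-1),\qquad \delta=\det R|_\Gamma,\qquad \theta_a=\prod_U\chi_U^{\iota_a(U)}. \tag{3.5}
$$
By (1.3), $\delta$ is real. By (1.4), $\theta_a^{e_a}=1$. Equation (3.1) lets us treat separately the parts $\theta$ of $\theta_a$ of order two and of order three. There are three cases.

* *Order two, with $G_a=Spin(n),G_2,F_4$ or $E_8$.* Here $U_a$ and $\theta$ are both real, so $u_a\otimes(\theta-1)\equiv0$.

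* *Order three for $E_6$, or order two for $E_7$.* Identify the values of $\theta$ with the center of $G_a$ through its action on $U_a$. Map $(h,\gamma)$ to $(h\,\theta(\gamma),h)\in G_a\times G_a$. The anomaly free representation $(U_a,1)-(1,U_a)$ pulls back to $U_a\otimes(\theta-1)$. Also $(\dim U_a)(\theta-1)\in J(\Gamma)$. Hence $u_a\otimes(\theta-1)\equiv0$.

* *Order three for $F_4$.* Under $F_4\subset E_6$ we have $\mathbf{27}=\mathbf{26}+\mathbf 1$. So $u_{E_6}$ restricts to $u_{F_4}$, and the previous case applies.

Thus $R\equiv0$. That is, $S|_{G'}+A=R+B$, with $S$ an anomaly free virtual representation of some $H$, and $A,B$ real representations of $G'$.

It remains to make this a field theory. Add to $H$ a special unitary factor with no charged fermions, so that $G'\to H$ is injective. Replace each negative term $-W$ of $S$ by $\overline W$. This adds the real, anomaly free representation $W\oplus\overline W$, which we absorb in $B$. By Frobenius reciprocity some representation $W'$ of $H$ restricts to $A\oplus C$. Then $S\oplus W'\oplus\overline{W'}$ is anomaly free and restricts to $R\oplus B\oplus A\oplus C\oplus\overline C$. This has the form (1.2), and we rename it $S$.

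By the theorem of Mostow and Palais [18], some real representation of $H$ contains a vector with stabilizer exactly $G'$. Take a scalar $\varphi$ in the sum of this representation and $\mathrm{Sym}^2S^*$, with a Yukawa coupling through the second summand. Let $\varphi_0$ consist of that vector and a $G'$ invariant mass matrix whose kernel is $R$.

The orbit of $\varphi_0$ is a real algebraic set, because invariant polynomials separate orbits. It is nonsingular, because it is homogeneous. For large $k$, the polynomials of degree at most $k$ that vanish on it generate its ideal. They form an equivariant map $\Phi(\varphi)$ which vanishes exactly on the orbit, and whose derivative there vanishes only along the orbit.

Introduce scalars $\varphi_j$ in the $j$th tensor power for $j\le k$, with $\varphi_1=\varphi$. Replace each term of degree $j$ in $\Phi$ by the corresponding linear function of $\varphi_j$. In units of the breaking scale, take the potential to be a small multiple of
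$$
|\Phi(\varphi_1,\dots,\varphi_k)|^2+\sum_{j<k}|\varphi_{j+1}-\varphi_1\otimes\varphi_j|^2. \tag{3.6}
$$
This is quartic, and its minima form a single orbit with stabilizer $G'$. Every uneaten scalar is massive, and the massless fermions are exactly $R$. This proves sufficiency in Theorem 1.

## 4. Instantons and Low Energy Consistency

We now prove Theorem 2. For necessity, note that $S^4\times S^1$ has cells only in dimensions $0,1,4,5$. The fiber of $BG'\to BG$ is connected and has no higher homotopy groups, so every $G$ bundle on $S^4\times S^1$ lifts to every finite extension. A flat bundle on $K3\times S^1$ is pulled back from the circle, and also lifts. No extension can change $\alpha_R$ on these backgrounds.

For sufficiency, write $\Omega_q$ for spin bordism. We need the following facts about $G_0=T\times G_s$:
$$
\Omega_4(BG_0)=\mathbb Z\oplus\pi_3(G_s)\oplus\widetilde\Omega_4(BT),\qquad
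\widetilde\Omega_4(BT)\subset H_4(BT;\mathbb Z),\qquad \Omega_5(BG_0)=\pi_4(G_s). \tag{4.1}
$$
The summand $\mathbb Z$ is generated by $K3$, and $\pi_3(G_s)$ by unit instantons on $S^4$. The group $\pi_4(G_s)$ has a $Z_2$ for each symplectic factor, generated by a unit instanton times a periodic circle.

To check (4.1), note that $BT\wedge BG_s$ is 5-connected, so there are no cross terms. Since $BG_s$ is 3-connected, its reduced spin bordism equals its homotopy in degrees four and five. For $BT$ the relevant differentials of the Atiyah–Hirzebruch spectral sequence are dual to $Sq^2$. The sequence $0\to H^2\to H^4\to H^6$ of mod 2 cohomology groups is exact under $Sq^2$. This gives the stated inclusion and $\widetilde\Omega_5(BT)=0$.

A compact Lie group has a finite subgroup $\Gamma$ meeting every component [19]. After a finite extension we may therefore assume $G=G_0\rtimes\Gamma$, with $G_0=T\times G_s$. There is a natural spectral sequence
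$$
E^2_{p,q}=H_p\big(\Gamma;\Omega_q(BG_0)\big)\ \Longrightarrow\ \Omega_{p+q}(BG), \tag{4.2}
$$
with a filtration $\mathcal F_0\subset\dots\subset\mathcal F_5=\Omega_5(BG)$. We remove the layers with $p\ge2$ one at a time, as is done for finite groups in [11,14].

Let $A$ be a finitely generated $\Gamma$ module, put $A^\vee=\mathrm{Hom}(A,\mathbb Q/\mathbb Z)$, and let $p\ge2$. Choose a surjection onto $\Gamma$ from a free profinite group. Such a group has cohomological dimension at most one [20]. So the direct limit of $H^p(\Gamma_1;A^\vee)$, over its finite quotients $\Gamma_1$ lying above $\Gamma$, is zero. The finite group $H^p(\Gamma;A^\vee)$ therefore maps to zero for some $\Gamma_1$. Dually, $H_p(\Gamma_1;A)\to H_p(\Gamma;A)$ is zero.

Choose $\Gamma_1$ to do this for $A=\Omega_{5-p}(BG_0)$ and all of $p=2,\dots,5$. The extension $G_0\rtimes\Gamma_1\to G$ then maps $\mathcal F_p$ into $\mathcal F_{p-1}$ for $p\ge2$. After four such extensions, the whole bordism group maps into $\mathcal F_1$.

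Follow this map by the extension $G\to G$ which raises elements of $T$ to the power $|\Gamma|$. It acts on $\widetilde\Omega_4(BT)$ as $|\Gamma|^2$, and so annihilates $H_1(\Gamma;\widetilde\Omega_4(BT))$. Only $\mathcal F_0$ and $H_1(\Gamma;\mathbb Z\oplus\pi_3(G_s))$ remain.

The group $\mathcal F_0$ is the image of $\Omega_5(BG_0)$, so it is generated by bundles over $S^4\times S^1$. The group $H_1(\Gamma;\mathbb Z)$ is generated by $K3\times S^1$ with holonomy $\gamma$. Finally, $\Gamma$ permutes the unit instantons. By Shapiro's lemma, $H_1(\Gamma;\pi_3(G_s))$ is generated by a unit instanton of some $G_a$, carried around a circle by an element $\gamma$ that preserves $G_a$. This is again a bundle over $S^4\times S^1$. By hypothesis $\alpha_R=1$ on all these classes, so it is trivial on the composite extension.

For $G=G_0\times\Gamma$ these generators are product backgrounds. On them $\alpha_R$ is the determinant of $\gamma$ on the zero modes, with an extra sign for each zero mode if the circle is periodic. A Weyl field has two zero modes on $K3$. We obtain the parity condition in (1.1), together with (1.3) and (1.4) with $\kappa_a=1$. This proves Theorem 2.

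Now suppose that $(G_0\times\Gamma,R)$ has a completion. Replace $H$ by a finite cover which is a torus times a simply connected group, and $G'$ by its preimage. By (1.1) and (4.1), $\alpha_S=1$. Real representations have no anomalies, so (1.2) shows that $R$ has no triangle anomalies and that $\alpha_R=1$ on $G'$. Theorem 2 then gives necessity in Theorem 1, apart from the factors $\kappa_a$.

## 5. Discrete Symmetries in Exceptional Gauge Theories

We continue with $H$ a torus times a product of simply connected simple groups $H_j$. Let $E$ be the simply connected form of a factor $E_6$, $E_7$ or $E_8$ of $G_0$, and drop the label $a$. It maps into $H$. Any $\gamma\in\Gamma$ lifts to an element $g\in H$ which acts trivially on the Lie algebra of $E$, and so commutes with $E$. The element $g$ need not lie in a $U(1)$ commuting with $E$, so the IR argument does not suffice.

For a representation $W=\bigoplus_UU\otimes M_U$ of $E$ with a commuting action of $g$, define
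$$
\theta_g(W)=\prod_U\det(g|M_U)^{\iota(U)}=\prod_\lambda\lambda^{\iota(W_\lambda)}, \tag{5.1}
$$
where $W_\lambda$ are the eigenspaces of $g$. Condition (1.4) says that $\theta_g(R)^e=1$. We use three properties of $\theta$.

First, $\theta_g(W)$ is multiplicative in $g$. Let $Y$ be a generator of $E$, normalized so that $\mathrm{tr}_UY^2=\iota(U)$. If $g=e^{iX}$ and $X$ commutes with $E$, then
$$
\theta_g(W)=\exp\big(i\,\mathrm{tr}_WXY^2\big). \tag{5.2}
$$
If $W$ has no triangle anomalies, $\theta_g(W)$ is therefore constant on each component of the centralizer of $E$.

Second, if $g$ has unit determinant on $W$ and $W'$, the product rule for Dynkin indices gives
$$
\theta_g(W\otimes W')=\theta_g(W)^{\dim W'}\,\theta_g(W')^{\dim W}. \tag{5.3}
$$

Third, suppose $W$ is self-conjugate under $E$ and $g$ together. Then $\theta_g(W)^2=1$, and for $E=E_6$ we have $\theta_g(W)=1$. Indeed, conjugate pairs $U,\overline U$ cancel in (5.1), while a self-conjugate $U$ contributes $(\pm1)^{\iota(U)}$. For $E_6$ this exponent is even. To see this, recall that $\mathrm{Rep}(E_6)$ is the polynomial ring on $\mathbf{27},\overline{\mathbf{27}},\mathbf{351},\overline{\mathbf{351}},\mathbf{78}$ and $\mathbf{2925}=\wedge^3\mathbf{27}$. A self-conjugate element is an integer combination of terms $x+\bar x$ and of monomials in $\mathbf{27}\otimes\overline{\mathbf{27}}$, $\mathbf{351}\otimes\overline{\mathbf{351}}$, $\mathbf{78}$ and $\mathbf{2925}$. All of these have even $\iota$, since $\iota(\mathbf{78})=4$ and $\iota(\mathbf{2925})=300$.

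By the third property the heavy fermions have $\theta_g^e=1$. It remains to show that $\theta_g(S)^e=1$.

The centralizer of $E$ is the product of its centralizers in the factors of $H$, so we may take $g$ in one factor. The torus gives $\theta_g(S)=1$ by (5.2). For $g\in H_j$, equation (5.3) lets us replace $S$ by its restriction to $H_j$, with $E$ acting through its projection to $H_j$. We may assume that this projection is nontrivial. By (5.3), $\theta_g$ is determined by its values on the fundamental representations of $H_j$. If these are all self-conjugate, the third property finishes the argument. Three cases remain.

*The case $H_j=E_6$.* Then $E=E_6$ and $g$ is central. So $g^3=1$ and $\theta_g(S)^3=1$.

*The case $H_j=SU(n)$.* On the defining representation $V$, write $g=e^{iX}$ with $X$ commuting with $E$. Then $\mathrm{tr}\,X\in2\pi\mathbb Z$. Let $c_i=\binom{n-i}{k-i}$ be the number of $k$ element subsets containing $i$ given indices. Summing over the weights of $\wedge^kV$ and using $\mathrm{tr}\,Y=0$, we find
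$$
\mathrm{tr}_{\wedge^kV}XY^2=(c_1-3c_2+2c_3)\,\mathrm{tr}\,XY^2+(c_2-c_3)\,\mathrm{tr}\,X\ \mathrm{tr}\,Y^2. \tag{5.4}
$$
The first coefficient is the cubic anomaly coefficient $\mathcal A(\wedge^kV)$, and the second term lies in $2\pi\mathbb Z$. Hence
$$
\theta_g(W)=\theta_g(V)^{\mathcal A(W)}
$$
for fundamental $W$. Both sides obey (5.3), so this holds for all $W$. Since $\mathcal A(S)=0$, we get $\theta_g(S)=1$.

*The case $H_j=Spin(4k+2)$.* Here $4k+2\ge27$, so no representation has a triangle anomaly. The only fundamental representations that are not self-conjugate are the two half spinors. By the first property, we may deform $g$ so as to move its nonreal eigenvalues on the vector representation to $1$. The vector representation then splits into even dimensional, $E$ invariant eigenspaces $V_\pm$, and $g^4=1$.

Each half spinor is a sum of products of half spinors of $V_+$ and $V_-$, and $g$ is a scalar on each product. If $\dim V_\pm=2s$, a half spinor of $V_\pm$ has index $2^{s-4}\iota(V_\pm)$. This is zero if $E$ acts trivially on $V_\pm$, and otherwise $s\ge14$. Every eigenspace of $g$ in a half spinor therefore has $\iota$ divisible by four, and $\theta_g=1$ on both half spinors.

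This completes the proof of Theorem 1.

A small example shows the difference between the two theorems. Take $E_6\times Z_2$ with two $\mathbf{27}$'s of opposite parity. For the odd $\mathbf{27}$ a $Z_2$ background only changes the spin structure, and $\Omega_5(BE_6)=0$ by (4.1). The theory thus has no anomaly at all, even without an extension. But the left side of (1.4) is $(-1)^3$, so it has no completion. Similarly, $E_7\times Z_3$ with $\mathbf{56}_1+\mathbf 1_1$ and $E_8\times Z_5$ with $\mathbf{248}_1+\mathbf 1_2$ pass every instanton test and violate (1.4).

There are further obstructions when the discrete symmetry permutes gauge factors. Take $(E_6\times E_6)\rtimes Z_2$ with $R=(\mathbf{27},\mathbf 1)+(\mathbf 1,\mathbf{27})$. Among the generators found in Section 4 only $K3\times S^1$ is present, and $(\det R)^2=1$. So the anomaly is removable.

In a completion the exchange would be an inner automorphism of $H$. Any $H_j$ receiving one $E_6$ would then receive both, and could not itself be $E_6$. Let $E$ be the first factor and $g$ a generator of its center. All the other cases above give $\theta_g(S)=1$, and the heavy fermions contribute $1$. But $\theta_g(R)$ is a primitive cube root of unity. No completion exists.

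## 6. Conclusions

The proposal of Banks and Dine has two natural readings. As a statement about consistency after a finite extension, it holds for Weyl fermions of every compact gauge group: once triangle anomalies cancel, only $S^4\times S^1$ and $K3\times S^1$ give constraints. As a statement about embedding $G_0\times\Gamma$ in a connected gauge group, it holds for every finite $\Gamma$ unless $G_0$ has a factor $E_6$, $E_7$ or $E_8$. For those factors the exact condition is (1.4).

The completions constructed here are very large, and we do not claim that they are minimal or asymptotically free. The exceptional constraints apply to Higgs phases of weakly coupled four dimensional theories with connected gauge group. They do not exclude an origin in extra dimensions, strong dynamics or a Green–Schwarz mechanism. We have not found the complete embedding conditions for discrete symmetries that act on $G_0$ by outer automorphisms.

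## References

[1] L. M. Krauss and F. Wilczek, Phys. Rev. Lett. **62** (1989) 1221.

[2] L. E. Ibáñez and G. G. Ross, Phys. Lett. **B260** (1991) 291.

[3] J. Preskill, S. P. Trivedi, F. Wilczek and M. B. Wise, Nucl. Phys. **B363** (1991) 207.

[4] T. Banks and M. Dine, Phys. Rev. **D45** (1992) 1424, hep-th/9109045.

[5] X. Dai and D. S. Freed, J. Math. Phys. **35** (1994) 5155; E. Witten and K. Yonekura, arXiv:1909.08775.

[6] C.-T. Hsieh, arXiv:1808.02881.

[7] I. García-Etxebarria and M. Montero, arXiv:1808.00009; J. Davighi and N. Lohitsiri, arXiv:2011.10102.

[8] T. Araki et al., arXiv:0805.0207.

[9] C. Luhn and P. Ramond, arXiv:0805.1736.

[10] J. Davighi, B. Gripaios and N. Lohitsiri, arXiv:2207.10700.

[11] J. Wang, X.-G. Wen and E. Witten, arXiv:1705.06728; Y. Tachikawa, arXiv:1712.09542.

[12] C. Córdova and K. Ohmori, arXiv:1912.13069.

[13] M. Cheng, J. Wang and X. Yang, arXiv:2411.05786; Z. Wan and J. Wang, arXiv:2512.25038.

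[14] A. Debray, W. Ye and M. Yu, arXiv:2510.24834 and arXiv:2602.12335.

[15] M. F. Atiyah, Publ. Math. IHÉS **9** (1961) 23; G. Segal, Publ. Math. IHÉS **34** (1968) 113.

[16] P. Deligne, in *Modular Functions of One Variable II*, Lecture Notes in Math. **349** (1973) 501, Proposition 1.5.

[17] E. B. Dynkin, Amer. Math. Soc. Transl. (2) **6** (1957) 111; Y. Laszlo and C. Sorger, Ann. Sci. École Norm. Sup. **30** (1997) 499.

[18] G. D. Mostow, Ann. Math. **65** (1957) 432; R. S. Palais, J. Math. Mech. **6** (1957) 673.

[19] A. Borel and J.-P. Serre, Comment. Math. Helv. **39** (1964) 111, Lemme 5.11.

[20] J.-P. Serre, *Galois Cohomology*, Springer (1997), Chapter I.
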